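\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\h}{\mathcal H}
\newcommand{\F}{\mathcal F}
\newcommand{\sh}{\mathcal T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N_0}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ii}{\mathrm i}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Operator representations of unordered frames: boundedness, periodicity, and scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Christensen and Hasannasab proved that an ordered frame is the orbit of a bounded operator exactly when the kernel of its synthesis operator is shift-invariant. We remove the assumption that the ordering is given. The main result characterizes the frames that are orbits of a bounded operator in \emph{some} ordering, over $\Z$ or over $\N$, and lists all such orderings. This solves a problem posed by Christensen, Hasannasab, and Philipp. The orderings are computed from the matrix $|\la S^{-1}f_j,f_i\ra|^2$, and an indecomposable overcomplete frame determines its operator up to inversion. We then show that a bounded representation forces a well-localized overcomplete part of a group orbit to be periodic. This excludes overcomplete Gabor frames over all sets of finite local complexity, for every window. Finally, we prove that scaling factors do not turn an overcomplete lattice Gabor frame into a one-sided orbit if the window has finite variance in time and frequency.
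\end{abstract}

\section{Introduction}

Let $\F=\{f_i\}_{i\in I}$ be a frame for a Hilbert space $\h$, where $I$ is countably infinite and all $f_i$ are nonzero. An \emph{ordering} of $\F$ is an identification of $I$ with $\Z$ or with $\N=\{0,1,\dots\}$. We call it \emph{admissible} if there is an operator $T\in B(\h)$ such that
\begin{equation}\label{rep}
Tf_k=f_{k+1}\quad\text{for all }k.
\end{equation}
Every ordering of a Riesz basis is admissible. For an overcomplete frame, the main theorem of \cite{CH} (Theorem \ref{CHthm} below) decides whether one given ordering is admissible. Christensen, Hasannasab, and Philipp \cite[Remark 2.4]{CHP} posed the problem of finding necessary and sufficient conditions for an admissible ordering to exist. The closest earlier results are the following:
\begin{itemize}
\item Frames that are already given as orbits are classified up to similarity in \cite{CHP}, over $\N$ and, for invertible $T$, over $\Z$. Overcomplete orbits over $\N$ tend to zero.
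\item Under a completeness assumption, interchanging two elements in an admissible ordering over $\N$ destroys admissibility \cite[Section 2]{CHR}.
\item Corso \cite{Co} showed that an ordering over $\Z$ is admissible with an invertible $T$ if and only if the matrix $P$ in \eqref{P} is Toeplitz. He deduced that the canonical tight frame of such an overcomplete frame cannot split into infinitely many orthogonal parts, and he excluded two classes of lattice Gabor frames.
\end{itemize}

Section \ref{s:order} solves the problem for both index sets, without assuming that $T$ is invertible. The frame is divided into blocks, and each block has at most one candidate enumeration, up to translation and reflection. Theorem \ref{main} expresses the existence of an admissible ordering in terms of these explicit enumerations and describes all admissible orderings.

Section \ref{s:group} concerns arbitrary subsets of a group orbit. Cyclic groups produce frames satisfying \eqref{rep}, see \cite[Example 1.2]{CH}. We prove a converse: under a localization condition, an overcomplete example must be indexed by finitely many cosets of cyclic groups. This is applied to Gabor frames whose index sets need not have any symmetry.

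Section \ref{s:scale} treats the question from \cite[Section 2.3]{CHs} of whether an overcomplete Gabor frame can be ordered as $\{\alpha_kT^k\varphi\}_{k\ge0}$ with scalars $\alpha_k\neq0$. We answer it in the negative for windows with finite variance in time and frequency. An estimate needed there is proved in the appendix.

We finish the introduction with notation and background. Let $A,B$ be frame bounds for $\F$. The synthesis operator is $U:\ell^2(I)\to\h$, $Uc=\sum c_if_i$, and its kernel is $N_U$. The frame is \emph{overcomplete} if $N_U\ne\{0\}$. We write $S=UU^*$ for the frame operator, $G=U^*U$ for the Gram matrix, and $\{\delta_i\}$ for the canonical basis of $\ell^2(I)$. The orthogonal projection onto $N_U^\perp$ is
\begin{equation}\label{P}
P=U^*S^{-1}U,\qquad P_{ij}=\la S^{-1}f_j,f_i\ra,
\end{equation}
and
\begin{equation}\label{bounds}
A\|Pc\|^2\le\|Uc\|^2\le B\|Pc\|^2,\qquad c\in\ell^2(I).
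\end{equation}
In particular $AP_{ii}\le\|f_i\|^2\le BP_{ii}$, so $P_{ii}>0$. The spectrum of $G$ lies in $\{0\}\cup[A,B]$, and hence $P$ is a norm limit of polynomials in $G$. A frame sequence is regarded as a frame for its closed span.

Let $\sh\delta_k=\delta_{k+1}$ be the right-shift on $\ell^2(\Z)$ or $\ell^2(\N)$.

\begin{thm}[{\cite[Theorem 2.3]{CH}; for $\N$, \cite{CHR}}]\label{CHthm}
An ordering is admissible if and only if $\sh N_U\subseteq N_U$.
\end{thm}

Linear independence is not needed for this statement. Indeed, \eqref{rep} means that $TU=U\sh$, and if $N_U$ is invariant then $T=U\sh U^*S^{-1}$ satisfies $TU=U\sh P=U\sh$.

Put $\TT=\R/\Z$, $e_k(t)=e^{2\pi\ii kt}$, and $\widehat c=\sum c_ke_k$. By the invariant subspace theorems of Wiener and Beurling--Helson (see \cite{H}), a closed subspace $N\subseteq\ell^2(\Z)$ with $\sh N\subseteq N$ has one of two forms:
\begin{itemize}
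\item[(I)] $N=\{c:\widehat c=0\text{ a.e.\ on }\sigma\}$ for a measurable set $\sigma\subseteq\TT$;
\item[(II)] $N=\overline{\mathrm{span}}\{\sh^n\theta\}_{n\ge0}$ for a sequence $\theta$ such that $\{\sh^n\theta\}_{n\in\Z}$ is orthonormal.
\end{itemize}

\begin{ex}\label{ex:basic}
The frame $\{\mathrm{sinc}(\cdot-k/2)\}_{k\in\Z}$ for the Paley--Wiener space has a kernel of type (I), with $\sigma=[-1/4,1/4]$.

For $z_n=1-2^{-n}$, the vectors $f_k=\{z_n^k(1-z_n^2)^{1/2}\}_{n\ge1}$, $k\ge0$, form a frame for $\ell^2$, known as a Carleson frame \cite{ACMT}. Its kernel, viewed inside $\ell^2(\Z)$, has type (II). Here $\theta$ is the sequence of Taylor coefficients of the Blaschke product with zeros $z_n$.
\end{ex}

\section{The admissible orderings}\label{s:order}

The orderings will be read off from the symmetric matrix
\[
K_{ij}=|P_{ij}|^2,\qquad i,j\in I.
\]
Since $\sum_jK_{ij}=P_{ii}\le1$, it acts as a contraction on $\ell^2(I)$ and on $\ell^\infty(I)$.

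Consider the graph on $I$ in which distinct $i,j$ are adjacent if $P_{ij}\ne0$. Its set of isolated vertices is
\[
I_0=\{i\in I:P_{ii}=1\}.
\]
The other connected components will be called \emph{blocks}. Thus $\F$ is overcomplete exactly when there is a block. We call $\F$ \emph{indecomposable} if the graph is connected.

Let $\mathbf 1$ be the constant sequence on $I$, and define
\[
D_n(i,j)=\|K^n(\delta_i-\delta_j)\|_{\ell^2},\qquad
h(i)=\big((K\mathbf 1)_i,(K^2\mathbf 1)_i,(K^3\mathbf 1)_i,\dots\big).
\]
The sequences $h(i)$ are compared in the lexicographic order $\succ$. None of these objects depends on an ordering of the frame.

\begin{defn}\label{canon}
Let $C$ be a block. A \emph{canonical enumeration} of $C$ is a bijection $J\to C$, $k\mapsto i_k$, with the following property.
\begin{itemize}
\item[(a)] If $P_{ii}$ is constant on $C$, then $J=\Z$ and
\[
\lim_{n\to\infty}\frac{D_n(i_k,i_l)}{D_n(i_0,i_1)}=|k-l|,\qquad k,l\in\Z.
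\]
\item[(b)] If $P_{ii}$ is not constant on $C$, then $J=\Z$ or $J=\N$, and $h(i_k)\succ h(i_{k+1})$ for all $k\in J$.
\end{itemize}
\end{defn}

Finding a canonical enumeration involves no search through permutations. In case (a), fix any distinct $i',j'\in C$ and form the limits $\lim_nD_n(i,j)/D_n(i',j')$. A canonical enumeration exists precisely when these limits exist and make $C$ isometric to $c\Z$ for some $c>0$. It is then unique up to $k\mapsto\pm k+k_0$. In case (b), sort $C$ by decreasing $h$. A canonical enumeration exists precisely when there are no ties and the order type is that of $\Z$ or $\N$. It is unique if $J=\N$, and unique up to translation if $J=\Z$.

We can now state the main result.

\begin{thm}\label{main}
An overcomplete frame $\F$ has an admissible ordering if and only if the following conditions hold:
\begin{itemize}
\item[(i)] The number $d$ of blocks is finite.
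\item[(ii)] The blocks have canonical enumerations $\{i^r_k\}_{k\in J}$, $r=0,\dots,d-1$, with a common index set $J$, such that
\[
Q_{kl}:=P_{i^r_k,\,i^r_l}
\]
does not depend on $r$, and $(Q_{kl}-Q_{k+1,l+1})_{k,l\in J}$ is positive semidefinite.
\item[(iii)] If $J=\Z$, then $I_0=\emptyset$.
\end{itemize}
In that case the admissible orderings are, up to a translation of the index, exactly those obtained as follows. Number the blocks in any way, choose enumerations as in (ii), and put $i^r_k$ in position $dk+r$. Put the elements of $I_0$, in any order, in the consecutive positions $-1,-2,\dots$.
\end{thm}

The proof rests on two lemmas, one for each type of kernel. For a measurable set $\tau\subseteq\TT$, consider the continuous even function
\[
\kappa(t)=|\tau\cap(\tau+t)|.
\]
We call $\tau$ \emph{aperiodic} if $\kappa(t)<\kappa(0)$ for all $t\ne0$. This implies $0<|\tau|<1$. If $\tau$ is aperiodic and $t_0$ belongs to the support of a finite positive measure $\mu$ on $\TT$, then
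\begin{equation}\label{peak}
\frac{\int F(t)\kappa(t-t_0)^n\,d\mu(t)}{\int\kappa(t-t_0)^n\,d\mu(t)}\longrightarrow F(t_0),\qquad F\in C(\TT).
\end{equation}
Indeed, the supremum of $\kappa(\cdot-t_0)$ outside a neighborhood of $t_0$ is smaller than its infimum on some smaller neighborhood, and the latter has positive $\mu$-measure.

\begin{lemma}\label{typeI}
Let $\{f_k\}_{k\in\Z}$ be an overcomplete frame whose kernel has type (I). Then the following hold for some $d\ge1$:
\begin{itemize}
\item[(i)] The blocks are the sets $r+d\Z$, and $k\mapsto dk+r$ is a canonical enumeration.
\item[(ii)] $P_{dk+r,dl+r}=q_{k-l}$, where $\widehat q=\chi_\tau$ for an aperiodic set $\tau$, and the support of $q$ generates the group $\Z$.
\end{itemize}
\end{lemma}

\begin{proof}
The projection $P$ commutes with $\sh$, so it is a Toeplitz matrix. It is neither $0$ nor $\Id$, so it is not diagonal. Hence $\{m:P_{m,0}\ne0\}$ generates a subgroup $d\Z$ with $d\ge1$, and the blocks are the cosets of this subgroup.

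Put $q_m=P_{dm,0}$. The support of $q$ generates $\Z$. The restriction of $P$ to a block is the orthogonal projection $(q_{k-l})$, so $\widehat q=\chi_\tau$ for some set $\tau$. We have $\kappa=\sum_m|q_m|^2e_m$. Thus $\kappa(t)=\kappa(0)$ forces $e_m(t)=1$ on the support of $q$, that is, $t=0$. This proves (ii).

On each block, $K$ is convolution with $|q|^2$. Therefore
\[
D_n(dk+r,dl+r)^2=\int_\TT\kappa^{2n}\,|1-e_{k-l}|^2\,dt.
\]
The function $F=|1-e_{k-l}|^2/|1-e_1|^2$ extends continuously to $\TT$, with $F(0)=(k-l)^2$. Applying \eqref{peak} with $t_0=0$ and $d\mu=|1-e_1|^2dt$ gives the limit in Definition \ref{canon}(a).
\end{proof}

For kernels of type (II) the matrix $P$ is not Toeplitz, and the arithmetic structure of the blocks needs a different argument.

\begin{lemma}\label{typeII}
Let $\{f_k\}_{k\in\Z}$ be a frame whose kernel has type (II). Then $f_k\to0$ as $k\to+\infty$. After a translation of the index, the following hold for some $d\ge1$ and $J\in\{\Z,\N\}$:
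\begin{itemize}
\item[(i)] $I_0=\Z\setminus J$, the blocks are $C_r=\{dk+r:k\in J\}$ for $0\le r<d$, and $\theta$ is supported in $C_0$.
\item[(ii)] $Q_{kl}=P_{dk+r,dl+r}$ does not depend on $r\in\{0,\dots,d-1\}$, and
\[
Q_{kl}-Q_{k+1,l+1}=\theta_{d(k+1)}\overline{\theta_{d(l+1)}}.
\]
\item[(iii)] $k\mapsto dk+r$ is a canonical enumeration of $C_r$.
\end{itemize}
\end{lemma}

\begin{proof}
The entries of $\Id-P$ are $\sum_{n\ge0}\theta_{j-n}\overline{\theta_{k-n}}$, and $\|\theta\|=1$. Hence
\begin{equation}\label{disp}
P_{j-1,k-1}-P_{jk}=\theta_j\overline{\theta_k},\qquad P_{kk}=\sum_{m>k}|\theta_m|^2 .
\end{equation}
In particular $\|f_k\|^2\le BP_{kk}\to0$. Let $\Sigma$ be the support of $\theta$. By \eqref{disp}, the set of non-isolated indices is $L=\{k\in\Z:k\ge\inf\Sigma\}$.

Write $j\approx k$ if $j$ and $k$ lie in the same connected component. We first show that there is a sign $s\in\{1,-1\}$ such that
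\begin{equation}\label{prop}
j\approx k\ \Longrightarrow\ j+s\approx k+s.
\end{equation}
For $j,k\in\Sigma$, \eqref{disp} gives $j\approx k$ or $j-1\approx k-1$. So two equivalence relations on $\Sigma$ together cover all pairs, and then one of them covers all pairs. Indeed, suppose $j,k$ are unrelated in the first. Then they are related in the second. Any other element is unrelated in the first to $j$ or to $k$, and so it is related in the second to both.

Thus $\Sigma$ or $\Sigma-1$ lies in a single component. Suppose $\Sigma$ does. If $P_{j-1,k-1}\ne0$, then by \eqref{disp} either $P_{jk}\ne0$ or $j,k\in\Sigma$, and in both cases $j\approx k$. Applying this along a path gives \eqref{prop} with $s=1$. If instead $\Sigma-1$ lies in one component, the same reasoning shows that $P_{jk}\ne0$ implies $j-1\approx k-1$. This gives \eqref{prop} with $s=-1$.

Next we determine the blocks. Each block contains a pair $k\approx k+sm$ with $m>0$. By \eqref{prop} it contains $k+nsm$ for all $n\ge0$, so it is unbounded in the direction $s$. Let $d$ be the least positive difference between equivalent indices, say $j\approx j+d$, and put $H=j+s\N$. By \eqref{prop}, elements of $H$ that are congruent modulo $d$ are equivalent. Conversely, equivalent elements of $H$ are congruent, since otherwise we could replace them by equivalent elements at a positive distance less than $d$. Any equivalent pair can be moved into $H$ by \eqref{prop}, so each component lies in one residue class. Every block meets $H$, and hence the blocks are the sets $L\cap(r+d\Z)$.

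It follows that $\Sigma$ lies in one residue class. Translate the index so that $0\in\Sigma$, with $0=\min\Sigma$ if $\Sigma$ is bounded below. Then (i) holds with $J=L$. Since $\theta$ vanishes off $d\Z$, part (ii) follows from \eqref{disp}.

To prove (iii), put
\[
\Delta_n(k)=(K^n\mathbf 1)_{k-1}-(K^n\mathbf 1)_k,\qquad n\ge1,\ k\in\Z.
\]
Then $\Delta_1(k)=|\theta_k|^2$. If $k\notin\Sigma$, \eqref{disp} gives $K_{k-1,j-1}=K_{kj}$ for all $j$, so
\begin{equation}\label{rec}
\Delta_{n+1}(k)=\sum_jK_{kj}\Delta_n(j),\qquad k\notin\Sigma.
\end{equation}
Let $\rho(k)\in\N\cup\{\infty\}$ be the distance from $k$ to $\Sigma$ in the graph. We claim that
\begin{equation}\label{front}
\Delta_n(k)=0\ \text{ if }\rho(k)\ge n,\qquad \Delta_n(k)>0\ \text{ if }\rho(k)=n-1.
\end{equation}
This is true for $n=1$. Assume it for $n$, and let $\rho(k)\ge n$. Then \eqref{rec} applies, and every $j$ with $K_{kj}\ne0$ has $\rho(j)\ge n-1$. So all terms in \eqref{rec} are nonnegative. One of them is positive exactly when $k$ has a neighbor $j$ with $\rho(j)=n-1$, that is, when $\rho(k)=n$. This proves \eqref{front}.

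Now $\rho(k)<\infty$ if and only if $k\in C_0$. Thus $h(k-1)\succ h(k)$ for $k\in C_0$, and $h(k-1)=h(k)$ otherwise. For $k\in L$, exactly one of $k+1,\dots,k+d$ belongs to $C_0$, so $h(k)\succ h(k+d)$. Finally, $P_{kk}$ is positive and tends to zero, so it is not constant on any block. Hence Definition \ref{canon}(b) is satisfied.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider an admissible ordering over $\Z$. By Theorem \ref{CHthm}, its kernel has type (I) or (II). Lemmas \ref{typeI} and \ref{typeII} show that (i)--(iii) hold and that the ordering has the stated form.

Given an admissible ordering over $\N$, adjoin orthonormal vectors $f_{-1},f_{-2},\dots$ orthogonal to $\h$. The new indices are isolated. The kernel, the blocks, and the values of $P$, $h$, and $D_n$ on the old indices are unchanged. The extended ordering is therefore admissible, and the case already treated applies.

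Conversely, assume (i)--(iii) and order the frame as described. The occupied positions form $\Z$ or a translate of $\N$. For a sequence $c$, let $c^r=\{c_{dk+r}\}_{k\in J}$. Then $c\in N_U$ if and only if $c$ vanishes on $I_0$ and $c^r\in\ker Q$ for all $r$. Here $Q$ is an orthogonal projection, and (ii) says that $\sh^*Q\sh\le Q$. Hence $\ker Q$ is invariant under $\sh$. For $c\in N_U$, the sequence $\sh c$ vanishes on $I_0$, and
\[
(\sh c)^0=\sh(c^{d-1}),\qquad(\sh c)^r=c^{r-1}\quad(1\le r<d).
\]
So $\sh c\in N_U$, and the ordering is admissible by Theorem \ref{CHthm}.
\end{proof}

We record some consequences. The exclusion of $\N$ in part (iv) is known from \cite{CHP}.

\begin{cor}\label{cor:unique}
Let $\F$ be an overcomplete frame.
\begin{itemize}
\item[(i)] Suppose that $\F$ is indecomposable and that $T$ and $T'$ arise from two admissible orderings. If $P_{ii}$ is constant, then $T'=T$ or $T'=T^{-1}$. Otherwise $T'=T$.
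\item[(ii)] $\F$ cannot have admissible orderings over both $\Z$ and $\N$.
\item[(iii)] If $\F$ has an admissible ordering over $\N$, it has exactly $d!\,|I_0|!$ of them.
\item[(iv)] If $\inf_i\|f_i\|>0$, every admissible ordering is over $\Z$ and has a kernel of type (I).
\end{itemize}
\end{cor}

\begin{proof}
In (i), both orderings are canonical enumerations of the only block. A translation of the index leaves $T$ unchanged, and a reflection inverts it. The set $J$ in Theorem \ref{main} is determined by $\F$, and the orderings described there are over $\N$ exactly when $J=\N$ and $I_0$ is finite. This gives (ii). It also gives (iii), since canonical enumerations over $\N$ are unique. Part (iv) follows from the first assertion of Lemma \ref{typeII}, because a nonzero invariant kernel inside $\ell^2(\N)$ has type (II).
\end{proof}

\begin{ex}
For the sinc frame in Example \ref{ex:basic} we have $P_{k+1,k}=1/\pi$, so the frame is indecomposable. The translations by $\pm1/2$ are thus the only bounded operators that represent it in any ordering.

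For the Carleson frame we have $\theta_0\ne0$ and $\theta_1/\theta_0=\sum_n(z_n-z_n^{-1})\ne0$. By Lemma \ref{typeII}, $d=1$ and $I_0=\emptyset$. Hence every nontrivial permutation of this frame destroys boundedness, and so does every reindexing by $\Z$.
\end{ex}

The following obstruction can be checked without inverting the frame operator.

\begin{prop}\label{schur}
An overcomplete frame with
\[
\inf_i\|f_i\|>0\qquad\text{and}\qquad\sup_i\sum_j|\la f_i,f_j\ra|<\infty
\]
has no admissible ordering.
\end{prop}

\begin{proof}
Otherwise, by Corollary \ref{cor:unique}(iv), we may take $I=\Z$ and $\widehat{Pc}=\chi_\sigma\widehat c$ with $0<|\sigma|<1$. Choose a polynomial $M$ in $G$ with $\|M-P\|\le1/3$. The absolute row sums of $M$ are bounded. Both bounds pass to the averages $n^{-1}\sum_{k=1}^n\sh^{-k}M\sh^k$ and to a weak operator limit point $M'$ of these averages. The matrix $M'$ is Toeplitz with summable rows, so its symbol is continuous. This symbol is within $1/3$ of $\chi_\sigma$ almost everywhere. Its range therefore lies in the union of two disjoint closed discs and meets both, contradicting the connectedness of $\TT$.
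\end{proof}

\section{Group representations and periodicity}\label{s:group}

Let $\pi$ be a projective unitary representation of a group $\Gamma$. Thus each $\pi(x)$ is unitary, and $\pi(x)\pi(y)$ is a unimodular multiple of $\pi(xy)$. We consider families $\{\pi(\lambda)g\}_{\lambda\in\Lambda}$, where $\Lambda$ is any subset of $\Gamma$. Such a family will be called \emph{finitely localized} if for every $\varepsilon>0$ there is a finite set $\Omega\subseteq\Gamma$ such that
\begin{equation}\label{loc}
\sum_{\lambda\in\Lambda\setminus\mu\Omega}|\la\pi(\mu)g,\pi(\lambda)g\ra|^2\le\varepsilon^2\qquad\text{for all }\mu\in\Lambda.
\end{equation}
For example, if $\Gamma$ is countable and the full orbit of $g$ is a Bessel sequence, this holds for every $\Lambda$.

\begin{thm}\label{periodic}
Assume that $g\ne0$ is not an eigenvector of $\pi(x)$ for any $x$ other than the identity. If $\{\pi(\lambda)g\}_{\lambda\in\Lambda}$ is a finitely localized overcomplete frame sequence with an admissible ordering, then $\Lambda$ is a finite union of sets $\{x^ky:k\in\Z\}$ with $x,y\in\Gamma$.
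\end{thm}

We will show that the steps between consecutive elements of a block take finitely many values, and that past steps determine future ones. This route to periodicity comes from the theorems of Szeg\H o and Helson on finitely valued sequences; see \cite{BSW,IK}. The additional difficulty here is that the phase factors may take infinitely many values. It is handled by the next lemma.

\begin{lemma}\label{mult}
Let $\tau\subset\TT$ be aperiodic and $V\in B(L^2(\tau))$. If $Ve_k=m_ke_k$ for all $k\le0$, with scalars $m_k$, then $V=m_0\Id$.
\end{lemma}

\begin{proof}
For $\omega\subseteq\TT$ we regard $L^2(\omega)$ as a subspace of $L^2(\TT)$. We use the uniqueness theorem of F.\ and M.\ Riesz: a function in $L^2(\TT)$ that is orthogonal to all $e_k$, $k\le0$, and vanishes on a set of positive measure is zero. In particular $\{e_k\}_{k\le0}$ is complete in $L^2(\tau)$. It thus suffices to show that $m_k$ is constant.

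Call a measurable set $\omega$ \emph{good} if for every $f\in L^2(\omega)$ there is $f^\sharp\in L^2(\omega)$ with
\[
\la f^\sharp,e_k\ra=\overline{m_k}\la f,e_k\ra,\qquad k\le0.
\]
The set $\tau$ is good, with $f^\sharp=V^*f$, and translates of good sets are good. If $\omega_1,\omega_2$ are good and $|\omega_1\cup\omega_2|<1$, then $\omega_1\cap\omega_2$ is good, because the two candidates for $f^\sharp$ coincide by the uniqueness theorem. For the same reason, a good set $\omega\subseteq\tau$ satisfies $V^*L^2(\omega)\subseteq L^2(\omega)$. Taking adjoints gives $\chi_\omega V=\chi_\omega V\chi_\omega$, so
\begin{equation}\label{local}
\int_\omega|Vf|^2\,dt\le\|V\|^2\int_\omega|f|^2\,dt,\qquad f\in L^2(\tau).
\end{equation}

Let $\omega$ be good with $0<|\omega|<1$. The continuous function $\alpha\mapsto|\omega\cap(\omega+\alpha)|$ attains its mean value $|\omega|^2$. For such $\alpha$ we have $|\omega\cup(\omega+\alpha)|=2|\omega|-|\omega|^2<1$, so $\omega$ has a good subset of measure $|\omega|^2$. Starting from $\tau$ and repeating, we find a good set $\omega\subseteq\tau$ with $0<|\omega|<1-|\tau|$. For this set,
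\[
\omega\cap(\tau+\alpha_1)\cap\dots\cap(\tau+\alpha_n)
\]
is good for all $\alpha_1,\dots,\alpha_n\in\TT$, by induction on $n$.

Fix $t_0$ in the support of the measure $\chi_\omega\,dt$. Apply \eqref{local} to the sets just obtained, and integrate each $\alpha_j$ over $t_0-\tau$. The result is
\[
\int_\omega|Vf(t)|^2\kappa(t-t_0)^n\,dt\le\|V\|^2\int_\omega|f(t)|^2\kappa(t-t_0)^n\,dt.
\]
Take $f=e_k-e_1(t_0)e_{k-1}$ with $k\le0$. Then $f$ and $Vf$ are restrictions of trigonometric polynomials, whose moduli at $t_0$ are $0$ and $|m_k-m_{k-1}|$. By \eqref{peak}, $m_k=m_{k-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{periodic}]
Let $\mathcal A$ consist of the operators $M\in B(\ell^2(\Lambda))$ with the following property: for every $\varepsilon>0$ there is a finite nonempty set $\Omega\subseteq\Gamma$ such that $\|\chi_{\Lambda\setminus\mu\Omega}M\delta_\mu\|\le\varepsilon$ for all $\mu\in\Lambda$. This is a norm-closed vector space containing $\Id$ and, by \eqref{loc}, $G$. It is also closed under products. Indeed, choose $\Omega_2$ for $M_2$ and $\varepsilon$, and then $\Omega_1$ for $M_1$ and $\varepsilon/|\Omega_2|$. Splitting $M_2\delta_\mu$ into its parts on and off $\mu\Omega_2$ gives
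\[
\|\chi_{\Lambda\setminus\mu\Omega_2\Omega_1}M_1M_2\delta_\mu\|\le\varepsilon(\|M_1\|+\|M_2\|).
\]
Consequently $P\in\mathcal A$.

By Corollary \ref{cor:unique}(iv), Lemma \ref{typeI} applies. There are finitely many blocks, so it is enough to consider one of them. Enumerate it as $\{\lambda_k\}_{k\in\Z}$ with $P_{\lambda_k,\lambda_l}=q_{k-l}$ and $\widehat q=\chi_\tau$. The integers $m$ for which $\{\lambda_k^{-1}\lambda_{k+m}:k\in\Z\}$ is finite form a subgroup of $\Z$. Since $P\in\mathcal A$, this subgroup contains every $m$ with $q_m\ne0$, and so it equals $\Z$. Thus the steps
\[
s_k=\lambda_k^{-1}\lambda_{k+1}
\]
take finitely many values. Moreover, by \eqref{bounds}, the vectors $u_k=\pi(\lambda_k)g$ satisfy
\begin{equation}\label{model}
A\int_\tau|\widehat c|^2\,dt\le\Big\|\sum c_ku_k\Big\|^2\le B\int_\tau|\widehat c|^2\,dt
\end{equation}
for all finite sequences $c$. Property \eqref{model} is preserved under index shifts, unitary operators, and termwise norm limits.

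We claim that for some $n$, the word $(s_{k-n},\dots,s_{k-1})$ determines $s_k$, independently of $k$. If not, for each $n$ there are integers $j_n,j_n'$ with
\[
s_{j_n+k}=s_{j_n'+k}\quad(-n\le k<0),\qquad s_{j_n}\ne s_{j_n'}.
\]
Pass to a diagonal subsequence along which, for every $k$, the elements $\lambda_{j_n}^{-1}\lambda_{j_n+k}$ are eventually equal to some $\mu_k$, and the vectors $\pi(\lambda_{j_n})^*\pi(\lambda_{j_n+k})g$ converge to a unimodular multiple $v_k$ of $\pi(\mu_k)g$. We may assume that $j_n'$ gives $\mu_k'$ and $v_k'$ in the same way. Then $\mu_k=\mu_k'$ for $k\le0$, while $\mu_1\ne\mu_1'$.

By \eqref{model}, the maps $Xe_k=v_k$ and $X'e_k=v_k'$ extend to operators on $L^2(\tau)$ that are bounded and bounded below. Since $\{e_k\}_{k\le0}$ is complete in $L^2(\tau)$, both have range $\overline{\mathrm{span}}\{\pi(\mu_k)g\}_{k\le0}$. Lemma \ref{mult} shows that $X^{-1}X'$ is a scalar. Hence $v_1'$ is a multiple of $v_1$, and $g$ is an eigenvector of $\pi(\mu_1^{-1}\mu_1')$. This contradiction proves the claim.

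Each word of length $n$ occurring in $\{s_k\}_{k\in\Z}$ therefore determines the next one. This defines a map of the finite set of such words onto itself, hence a permutation. So $\{s_k\}$ has a period $\ell\ge1$. Then $x=\lambda_{k+\ell}\lambda_k^{-1}$ does not depend on $k$, and the block is the union of the sets $\{x^k\lambda_j:k\in\Z\}$, $0\le j<\ell$.
\end{proof}

We apply this to Gabor systems. For $z=(x,\xi)\in\R^{2n}$, let
\[
\pi(z)g(t)=E_\xi T_xg(t)=e^{2\pi\ii\xi\cdot t}g(t-x).
\]
A set $\Lambda\subset\R^{2n}$ has \emph{finite local complexity} if $\Lambda-\Lambda$ has finitely many points in each bounded set. Examples are arbitrary subsets of a lattice, of finitely many cosets of a lattice, or of a Meyer set. We denote Feichtinger's algebra by $M^1$, put $M^2=L^2$, and use two standard facts.
\begin{itemize}
\item[(G1)] If $\{\pi(\lambda)g\}_{\lambda\in\Lambda}$ is a frame for $L^2(\R^n)$, then the number of points of $\Lambda$ in a unit cube is uniformly bounded, and $\Lambda$ has lower Beurling density at least $1$ \cite{CDH}.
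\item[(G2)] If $\psi\in M^1$ and $g\in M^r$, $r\in\{1,2\}$, then by \cite[Theorem 12.2.1]{G}
\[
\sum_{m\in\Z^{2n}}\ \sup_{z\in m+[0,1]^{2n}}|\la g,\pi(z)\psi\ra|^r<\infty .
\]
\end{itemize}

\begin{cor}\label{gabor}
An overcomplete Gabor frame $\{\pi(\lambda)g\}_{\lambda\in\Lambda}$ for $L^2(\R^n)$ has no admissible ordering in either of the following cases:
\begin{itemize}
\item[(i)] $\Lambda$ has finite local complexity, and $g\in L^2(\R^n)$ is arbitrary.
\item[(ii)] $\Lambda$ is arbitrary, and $g\in M^1$.
\end{itemize}
\end{cor}

\begin{proof}
Part (ii) follows from (G1), (G2) with $\psi=g$, and Proposition \ref{schur}.

For (i) we verify \eqref{loc} by the estimate behind the homogeneous approximation property \cite{RS,CDH}. For a Schwartz function $\psi$ and $\mu\in\Lambda$, the upper frame bound gives
\[
\Big(\sum_{|\lambda-\mu|>R}|\la\pi(\mu)g,\pi(\lambda)g\ra|^2\Big)^{1/2}
\le\sqrt B\,\|g-\psi\|+\Big(\sum_{|\lambda-\mu|>R}|\la g,\pi(\mu-\lambda)\psi\ra|^2\Big)^{1/2}.
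\]
Choose $\psi$ so that the first term on the right is small. By (G1) and (G2), the second term tends to zero as $R\to\infty$, uniformly in $\mu$. So \eqref{loc} holds with the finite set $\Omega=\{z\in\Lambda-\Lambda:|z|\le R\}$.

For $z=(x,\xi)\ne0$, the operator $\pi(z)$ has no eigenvector. Indeed, an eigenvector would have $x$-periodic modulus if $x\ne0$, and would be supported on a null set if $x=0$. By Theorem \ref{periodic}, an admissible ordering would force $\Lambda$ to lie on finitely many lines in $\R^{2n}$. This contradicts the density bound in (G1).
\end{proof}

We do not know whether the conclusion holds when both $\Lambda$ and $g$ are arbitrary.

\section{Scaling factors}\label{s:scale}

We now allow representations of the form
\begin{equation}\label{scaled}
f_k=\alpha_kT^k\varphi,\quad k\ge0,\qquad\alpha_k\ne0,\quad T\in B(\h),\quad\varphi\in\h.
\end{equation}
The orbit $\{T^k\varphi\}$ need not be a frame, so Theorem \ref{main} does not apply. The matrix $K$ is still useful. If $P_{ii}=p$ for all $i$, then $K/p$ is the transition matrix of a random walk on $I$, and we show that recurrence of this walk rules out \eqref{scaled} for overcomplete frames.

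\begin{thm}\label{recurrent}
Assume that $P_{ii}=p$ and $\sum_{n\ge0}p^{-n}(K^n)_{ii}=\infty$ for all $i\in I$. Then $\F$ has an ordering of the form \eqref{scaled} if and only if it is a Riesz basis.
\end{thm}

\begin{proof}
For a Riesz basis we can take $\alpha_k=1$. Conversely, assume \eqref{scaled}. Then $Tf_k=w_kf_{k+1}$ with $w_k=\alpha_k/\alpha_{k+1}\neq0$. Since $Ap\le\|f_k\|^2\le Bp$, the sequence $\{w_k\}$ is bounded. The weighted shift $W\delta_k=w_k\delta_{k+1}$ on $\ell^2(\N)$ satisfies $UW=TU$. So it leaves $N_U$ invariant, which means that $PW=PWP$.

Put $u_k=|w_k|^2$. Then
\[
\|WP\delta_k\|^2=(Ku)_k,\qquad\|PWP\delta_k\|^2=\|w_kP\delta_{k+1}\|^2=pu_k.
\]
Hence the sequence $\nu=p^{-1}Ku-u$ satisfies
\[
p\,\nu_k=\|(\Id-P)WP\delta_k\|^2\ge0.
\]
For every $m\ge1$,
\[
\nu_k\sum_{n<m}p^{-n}(K^n)_{kk}\le\sum_{n<m}p^{-n}(K^n\nu)_k=p^{-m}(K^mu)_k-u_k\le\|u\|_\infty.
\]
The divergence assumption gives $\nu=0$. Thus $WP=PWP=PW$, and $P$ also commutes with $W^*$. Since $\ker W^*=\mathbb C\delta_0$, it follows that $P\delta_0$ is a multiple of $\delta_0$. Therefore $p=1$ and $P=\Id$.
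\end{proof}

\begin{cor}\label{gaborscaled}
Let $\{E_{mb}T_{na}g\}_{m,n\in\Z}$ be an overcomplete Gabor frame for $L^2(\R)$ such that
\begin{equation}\label{var}
\int x^2|g(x)|^2\,dx<\infty,\qquad\int\xi^2|\widehat g(\xi)|^2\,d\xi<\infty.
\end{equation}
Then no ordering of the frame has the form \eqref{scaled}.
\end{cor}

\begin{proof}
We show in the appendix that $P_{jj}=p$ is constant and that $K/p$ defines a symmetric random walk on $\Z^2$ with finite second moment. Such a walk is recurrent \cite[Section 8]{Sp}, so Theorem \ref{recurrent} applies.
\end{proof}

By the Balian--Low theorem, every Gabor frame of this form satisfying \eqref{var} is overcomplete. The question in \cite{CHs} is not settled here for windows whose random walk is transient.

\section*{Appendix: a moment estimate}

Under the assumptions of Corollary \ref{gaborscaled}, we prove that $K_{jl}$ depends only on $j-l\in\Z^2$ and that
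\[
\sum_{j\in\Z^2}|j|^2K_{j,0}<\infty.
\]

For $j=(m,n)$ write $\pi_j=E_{mb}T_{na}$, and let $g_1(x)=xg(x)$. Then
\[
na\,\la g,\pi_jg\ra=\la g_1,\pi_jg\ra-\la g,\pi_jg_1\ra.
\]
Since $|\la g,\pi_jg_1\ra|=|\la g_1,\pi_{-j}g\ra|$, both terms on the right are square summable in $j$ by the upper frame bound. The same argument on the Fourier side handles the factor $mb$. Hence $\sum_j|j|^2|G_{j,0}|^2<\infty$. It remains to transfer this estimate from $G$ to $P$.

Write $\pi_j\pi_l=\zeta(j,l)\pi_{j+l}$ with $|\zeta(j,l)|=1$, and define unitary operators by $L_j\delta_l=\zeta(j,l)\delta_{j+l}$. Let $\mathcal M$ be the $*$-algebra of bounded operators commuting with all $L_j$. Since $UL_j=\pi_jU$, it contains $G$, the resolvents of $G$, and $P$. For $M\in\mathcal M$, the number $|M_{jl}|$ depends only on $j-l$, which proves the first assertion. It also shows that $\|M\|_2:=\|M\delta_0\|$ satisfies $\|M^*\|_2=\|M\|_2$, and therefore
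\[
\|XMY\|_2\le\|X\|\,\|M\|_2\,\|Y\|,\qquad X,M,Y\in\mathcal M.
\]

For $t\in\R^2$, let $M^t$ have entries $e^{\ii t\cdot(j-l)}M_{jl}$. The map $M\mapsto M^t$ is conjugation by a diagonal unitary. It multiplies each $L_j$ by a scalar, so it preserves $\mathcal M$. The moment bound for $G$ gives $\|G^t-G\|_2\le C|t|$. Now
\[
\Id-P=\frac1{2\pi\ii}\oint_{|z|=A/2}(z-G)^{-1}\,dz,
\]
and the same formula holds for $P^t$ and $G^t$. The resolvents have norm at most $2/A$ on the contour, so the resolvent identity yields
\[
\Big(\sum_j|e^{\ii t\cdot j}-1|^2K_{j,0}\Big)^{1/2}=\|P^t-P\|_2\le\frac2A\,\|G^t-G\|_2\le\frac{2C}A\,|t|.
\]
Divide by $|t|$ and let $t\to0$ along each coordinate axis. Fatou's lemma gives the required estimate.

\noindent\textbf{Note on Definition \ref{canon}.} The quantity $D_n$ is an unnormalized form of the diffusion distance of R.~R.~Coifman and S.~Lafon (\emph{Diffusion maps}, Appl. Comput. Harmon. Anal. 21 (2006), 5--30). Recovering a hidden order from a finite similarity matrix by spectral methods is known as spectral seriation; see J.~E.~Atkins, E.~G.~Boman, and B.~Hendrickson (SIAM J. Comput. 28 (1998), 297--310). The entries of $h(i)$ are weighted counts of walks starting at $i$, a standard vertex invariant in graph theory.

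\end{document}
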